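\documentclass[aps,prd,twocolumn,groupedaddress]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Tunneling over a Broad Barrier with a Dirac-Born-Infeld Action\\ at Any Lorentz Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The exponent for the decay of a de Sitter vacuum over a broad barrier is
calculated for a single-valued field with a Dirac-Born-Infeld action. The
Lorentz factor and the warping are arbitrary, and gravitational backreaction
is kept. The Hawking-Moss exponent is exact while the terminal Lorentz factor
stays below $\sqrt5/2$, and this number cannot be raised. At larger Lorentz
factors a thin-walled instanton can take over, however broad the barrier is,
and tunneling is then exponentially faster. We give the exponent in both
regimes by one formula with an explicit error bound.
\end{abstract}

\maketitle

A field trapped behind a broad barrier in de Sitter space is expected to
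escape by the Hawking-Moss transition \cite{HM} and not by nucleating a
Coleman-de Luccia bubble \cite{CDL}. When the field is the position of a D3
brane its kinetic term has the Dirac-Born-Infeld (DBI) form \cite{ST}, and one
would like to know whether this expectation survives. For narrow barriers
Brown, Sarangi, Shlaer and Weltman showed that the DBI term lowers the wall
tension and speeds up the decay \cite{BSSW}. For broad barriers the published
answers conflict, and none is under control when the field rolls
relativistically. Here we calculate the exponent without restricting the
velocity.

Let the potential $V$ and the warped tension $T$ be smooth and positive on
$\phi_A\le\phi\le\phi_C$. The endpoints are minima of $V$, and the only
critical point between them is a maximum at $\phi_B$. For an energy density
$u$ define
\begin{equation}
H(u)^2=\frac{8\pi u}{3M_P^2},\quad
\Sigma(u)=\frac{3M_P^4}{8u},\quad
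\Omega(u)=\frac{8\pi^2}{3H(u)^4}.
\end{equation}
Thus $\Sigma$ is the de Sitter entropy and $\Omega=-d\Sigma/du$ is the volume
of the four-sphere. Writing the rate as $P_{A\to C}\sim e^{-B}$, the result of
Hawking and Moss is
\begin{equation}
\label{HM} B_{HM}=\Sigma(V_A)-\Sigma(V_B).
\end{equation}
We measure the importance of the DBI term by the Lorentz factor at which
Hubble friction balances the slope,
\begin{equation}
\label{gamma}
\gamma(\phi)^2=1+\frac{V'^2}{9H_V^2T},\qquad H_V=H(V(\phi)).
\end{equation}
The largest values of $\gamma$ and $T$ on the interval are denoted by
$\gamma_m$ and $T_m$.

Wohns \cite{Wohns} used a stochastic approach with Gaussian noise, for
$\gamma$ close to one, and obtained an exponent in which $1/V$ is essentially
replaced by $1/(\gamma V)$. Tolley and Wyman also found an enhancement
\cite{TW1}. They later pointed out that the constant instanton keeps the
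action (\ref{HM}) whatever the kinetic term is, and that the stochastic
calculation becomes strongly coupled once $\gamma$ departs sufficiently from
one \cite{TW2}. They suggested that a resummation reconciles the two. They did
not calculate the inhomogeneous instantons, but expected DBI effects on them
to fade toward the Hawking-Moss limit. It has therefore remained unknown
whether the constant instanton is the one that dominates.

We find that for $T_m<V_A$ the exponent obeys
\begin{equation}
\label{main}
B_*-\frac{3M_P^4\,T_m}{4(V_A-T_m)^2}\le B\le B_*,
\end{equation}
where
\begin{equation}
\label{Bstar}
B_*=\Sigma(V_A)+\min_{a\le\phi_B\le b}
w\Big(V(a),V(b),\int_a^b\!\sqrt T\,d\phi\Big).
\end{equation}
Here $w(x,y,\sigma)$ is the action of a thin-wall instanton of tension
$\sigma$ between energy densities $x$ and $y$ \cite{CDL,Parke},
\begin{equation}
\label{w}
w=\frac{3M_P^4}{16xy}\bigg[\frac{(x-y)^2+\mu(x+y)}{Q}-x-y\bigg],
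\end{equation}
with $\mu=6\pi\sigma^2/M_P^2$ and $Q^2=(x+y+\mu)^2-4xy$. By continuity
$w(x,x,0)=-\Sigma(x)$, so the choice $a=b=\phi_B$ gives $B_{HM}$.

Equation (\ref{main}) determines the exponent of a broad barrier. To see this,
stretch any barrier by the replacement
\begin{equation}
\label{stretch}
V(\phi)\to V(\phi/L),\qquad T(\phi)\to L^{-2}\,T(\phi/L).
\end{equation}
The Lorentz factor and $B_*$ do not change, while $V''/H_V^2$ and the gap in
Eq.~(\ref{main}) fall as $L^{-2}$. Hence $B\to B_*$ at every Lorentz factor.

We also find that the constant solution is the only instanton, so that
$B=B_{HM}$ with no error at all, if $T$ is constant, $\gamma_m<\sqrt5/2$ and
\begin{equation}
\label{exact}
-\frac{V''}{H_V^2}<4\sqrt{5-4\gamma_m^2}
\end{equation}
throughout the interval. The version for general $T(\phi)$ is
Eq.~(\ref{exactT}) below. As $\gamma_m\to1$ this reduces to the criterion of
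Balek and Demetrian for a canonical field \cite{BD}. The number $\sqrt5/2$ is
optimal: for any larger $\gamma_m$ there are arbitrarily broad barriers with
$B<B_{HM}$.

Since the stochastic approach is strongly coupled in the regime of interest,
we use the prescription of Coleman and De Luccia. That is, $B$ is the least
Euclidean action, measured from the false vacuum, among the $O(4)$-symmetric
solutions in which $\phi$ crosses the barrier monotonically or sits at its
top. As in \cite{Wohns,TW1,TW2}, $\phi$ is a single-valued field. Our tool is
the tunneling potential of Espinosa \cite{Espinosa}. We adapt it to the DBI
action and prove that $B$ is the global minimum of a positive functional, a
property that was expected but not proved in \cite{Espinosa} when gravity is
present.

With the metric $d\xi^2+\rho(\xi)^2d\Omega_3^2$ the Euclidean action is
\begin{equation}
\label{SE}
S_E=2\pi^2\!\int\! d\xi\Big[\rho^3(F+V)
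-\frac{3M_P^2}{8\pi}\rho(1+\dot\rho^2)\Big],
\end{equation}
where $F=T\sqrt{1+\dot\phi^2/T}-T$. We take $\phi$ to increase with $\xi$ and
set
\begin{align}
c&=(1+\dot\phi^2/T)^{-1/2},& p&=\partial F/\partial\dot\phi=c\dot\phi,
\nonumber\\
K&=p\dot\phi-F=T(1-c),& u&=V-K.
\end{align}
From now on $H$ means $H(u)$. The field equations are
\begin{gather}
\dot u=3\frac{\dot\rho}{\rho}\,p\dot\phi,\qquad
\dot\rho^2=1-H^2\rho^2,\label{eom}\\
\ddot\rho=-\frac{8\pi\rho}{3M_P^2}\Big(u+\frac32p\dot\phi\Big).
\end{gather}
Because $p\dot\phi=K(1+c)/c\ge2K$, we have
\begin{equation}
\label{concave} -\ddot\rho/\rho\ge H_V^2 .
\end{equation}
Between the two poles $u$ therefore first rises and then falls, so it stays
positive. We may write $H\rho=\sin\theta$ and $\dot\rho=-\cos\theta$. Regard
$p$ as the function $\sqrt{K(2-K/T)}$, whose derivative is
$p_K=c/p=1/\dot\phi$. The equations become
\begin{equation}
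\label{ode}
\frac{du}{d\phi}=-3Hp\cot\theta,\qquad
\frac{d\theta}{d\phi}=-H\Big(p_K+\frac{3p}{2u}\Big).
\end{equation}
A nonconstant instanton is a solution on an interval $a<\phi<b$ containing
$\phi_B$. It has $u<V$ inside and $u=V$ at both ends, and $\theta$ runs from
$\pi$ to $0$.

As $K\to T$ the gradient diverges while $p$ stays finite. A single-valued
field then jumps, as is familiar for area functionals \cite{Giusti}. The jump
is described by Eq.~(\ref{ode}) with
\begin{equation}
\label{wall} p=\sqrt T,\qquad p_K=0\qquad (K\ge T).
\end{equation}
Indeed $\xi$ and $\rho$ then stay fixed while $\phi$ advances, and
$d\cos\theta=4\pi\rho\sqrt T\,d\phi/M_P^2$. This is the junction condition for
a wall of tension $\int\!\sqrt T\,d\phi$, which is the tension that $F$
assigns to a discontinuity. We count solutions with such walls as instantons,
and will check below that $B$ is then the limit of the exponents of smooth
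instantons in a regulated theory. For all $K>0$,
\begin{equation}
\label{legendre} p=\inf_{z>0}\frac{F(z)+K}{z},
\end{equation}
where $z$ stands for $\dot\phi$. In particular $p$ is concave in $K$.

To evaluate the action we introduce the boundary area, the volume and the
action of a spherical cap of opening angle $\theta$,
\begin{align}
{\cal A}(u,\theta)&=2\pi^2H^{-3}\sin^3\theta,\nonumber\\
v(u,\theta)&=\tfrac14\Omega(u)\,(2-3\cos\theta+\cos^3\theta),\nonumber\\
G(u,\theta)&=-\tfrac12\Sigma(u)\,(1-\cos^3\theta).
\end{align}
With $\rho=H^{-1}\sin\theta$, direct differentiation gives
$\partial_\theta v={\cal A}/H$ and
\begin{equation}
\label{dG} dG=v\,du-\tfrac32\pi M_P^2\,\rho\cos\theta\,d\rho .
\end{equation}
Substituting $F+V=u+p\dot\phi$ and the constraint into Eq.~(\ref{SE}),
\begin{align}
dS_E&={\cal A}p\,d\phi+\tfrac32\pi M_P^2\,\rho\cos\theta\,d\rho\nonumber\\
&={\cal A}p\,d\phi+v\,du-dG .
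\end{align}
The first of Eqs.~(\ref{ode}) says that $\theta$ maximizes
${\cal A}p\,d\phi+v\,du$. We are thus led to the line element
\begin{align}
\label{s}
s&=\max_{0\le\theta\le\pi}\,[{\cal A}p\,d\phi+v\,du]
=\frac{2\pi^2}{3H^4}\frac{(D+du)^2}{D},\\
D^2&=du^2+9H^2p^2d\phi^2,\nonumber
\end{align}
where the maximum is at $\cos\theta=-du/D$. For $p^2=2K$ this is the action
density of \cite{Espinosa}. It increases with $p$, and it is convex in
$(d\phi,du)$ because it is a maximum of linear functions. Taking $\theta=0$
and $\theta=\pi$ shows that
\begin{equation}
\label{slow} s\ge\max(0,-d\Sigma(u)),
\end{equation}
with equality on the boundary $u=V$. Replacing $du$ by $-du$ changes $s$ only
by the exact differential $d\Sigma$.

The false vacuum has action $-\Sigma(V_A)$, so an instanton has exponent
$\Sigma(V_A)-\Sigma(V(a))+\int_a^b s$. If we extend it by $u=V$ outside
$(a,b)$, this is the value of
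\begin{equation}
J=\int s
\end{equation}
on a curve from $(\phi_A,V_A)$ to $(\phi_C,V_C)$. The curve $u=V$ gives
$J=B_{HM}$. We claim that
\begin{equation}
\label{min} B=\min J,
\end{equation}
where the minimum is over all rectifiable curves with these endpoints on which
$0<u\le V$ and $d\phi\ge0$. We have just seen that $B\ge\inf J$. It remains to
show that the infimum is the exponent of an instanton.

By Eq.~(\ref{slow}) a bound on $J$ keeps $u$ away from zero and bounds its
total variation. A minimizing sequence therefore has bounded length and, at
constant parameter speed, a uniformly convergent subsequence. The integral of
a continuous, nonnegative integrand that is convex in the tangent vector is
lower semicontinuous along such a sequence \cite{BGH}. Hence a minimizing
curve exists. If it passes through $(\phi_B,V_B)$, then Eq.~(\ref{slow}) gives
$\min J=B_{HM}$ and we are done. Otherwise it contains an open arc with $u<V$
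that joins two boundary points with $a<\phi_B<b$.

On this arc $u$ may be varied freely. Let $\theta$ be the maximizing angle in
Eq.~(\ref{s}), so that $\partial s/\partial(du)=v$. The Euler-Lagrange
equation in integrated form states that $v$ is absolutely continuous and that
$dv=\partial_us$, where
\begin{equation}
\partial_us=-{\cal A}\Big(p_K+\frac{3p}{2u}\Big)d\phi+\partial_uv\,du .
\end{equation}
Thus $\theta$ is continuous and nonincreasing, and it obeys the second of
Eqs.~(\ref{ode}) wherever $\sin\theta\neq0$. If $\theta=\pi$ at an interior
point, then $\theta=\pi$ at all earlier points and the arc leaves the boundary
vertically upward, which is impossible. If $\theta=0$ at an interior point,
the arc descends vertically from there on and never returns to the boundary.
So $0<\theta<\pi$, and the arc is a graph $u(\phi)$ that solves
Eq.~(\ref{ode}).

We still need the boundary conditions. Suppose that $\theta$ tends to
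$\theta_b>0$ at $b$. Then Eq.~(\ref{ode}) shows that $u'=O(\sqrt K)$ near $b$
and that $\int^bp_K\,d\phi$ converges. If $V'(b)$ vanished we would have
$K'=O(\sqrt K+b-\phi)$, hence $K=O((b-\phi)^2)$, and this integral would
diverge. So $V'(b)<0$. Now lower $u$ by $\epsilon\chi(\phi)$, where the smooth
function $\chi\ge0$ equals one near $b$ and zero near $a$. Continue the curve
horizontally to the boundary, at a cost $O(\epsilon^{3/2})$, and follow the
boundary to $\phi_C$ at no cost. The change of $p$ on the arc is at most
$\epsilon\chi p_K$ by concavity, so we may differentiate under the integral.
The result is
\begin{equation}
\delta J\le-\epsilon\int_a^b\! d(\chi v)+o(\epsilon)
=-\epsilon\,v(V(b),\theta_b)+o(\epsilon),
\end{equation}
which is negative. This contradiction shows that $\theta_b=0$. Reversing the
direction of travel changes $J$ by a constant and sends $\theta$ to
$\pi-\theta$, so the same argument gives $\theta=\pi$ at $a$. The arc is
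therefore an instanton. Its exponent is at most $\min J$ by Eq.~(\ref{slow}),
and Eq.~(\ref{min}) follows.

This proof used only that $p$ is continuously differentiable, nondecreasing
and concave in $K$, with $p\propto\sqrt K$ at small $K$. It applies equally if
we add a regulator $\frac12\delta\,\dot\phi^2$ to $F$, in which case every
instanton is smooth. By Eq.~(\ref{legendre}) the regulated $p$ decreases to
the unregulated one as $\delta\to0$, and so does $J$ on every curve. The
infima over $\delta$ and over curves commute. The regulated exponent therefore
tends to $B$, as promised.

To derive Eq.~(\ref{main}) we need some properties of $w$. A thin wall has
radius $\rho=3\sigma/Q$, and the angles on its two sides are
\begin{equation}
\cos\theta_x=\frac{x-y-\mu}{Q},\qquad\cos\theta_y=\frac{x-y+\mu}{Q}.
\end{equation}
They satisfy $\sin\theta_x=H(x)\rho$, $\sin\theta_y=H(y)\rho$ and the junction
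condition $\cos\theta_y-\cos\theta_x=4\pi\rho\sigma/M_P^2$. In these terms
Eq.~(\ref{w}) reads
\begin{equation}
\label{wG}
w=2\pi^2\rho^3\sigma+G(y,\theta_y)-G(x,\theta_x)-\Sigma(x).
\end{equation}
When we differentiate using Eq.~(\ref{dG}), the terms in $d\rho$ cancel by the
junction condition, leaving
\begin{equation}
\label{dw}
dw={\cal A}(y,\theta_y)\,d\sigma+v(y,\theta_y)\,dy
+[\Omega(x)-v(x,\theta_x)]\,dx .
\end{equation}
Both $\partial_xw$ and $\partial_yw$ lie between $0$ and $\Omega(x)$. This is
evident except for $\partial_yw$ when $y<x$. In that case $\cos\theta_y>0$ and
\begin{equation}
v(y,\theta_y)=\int_0^\rho\frac{2\pi^2r^3\,dr}{\sqrt{1-H(y)^2r^2}}
\le\frac{\Omega(x)}2,
\end{equation}
because $H(y)<H(x)\le1/\rho$.

Let $\bar s$ denote $s$ with $p$ replaced by $\sqrt T$. Along any curve from
$(\alpha,x)$ to $(\beta,y)$, evaluate $w$ with its first argument fixed at
$x$, its second equal to $u$, and its third equal to
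$\int_\alpha^\phi\!\sqrt T\,d\phi$. Equations (\ref{dw}) and (\ref{s}) give
$dw\le\bar s$, so that
\begin{equation}
\label{calib}
\int\bar s\ge\Sigma(x)+w\Big(x,y,\int_\alpha^\beta\!\sqrt T\,d\phi\Big).
\end{equation}
Equality holds on the curve of constant $\rho$, which solves Eq.~(\ref{ode})
with $p=\sqrt T$ and $p_K=0$. On that curve
$\bar s=2\pi^2\rho^3\sqrt T\,d\phi+dG$, which integrates to
$\Sigma(x)+w$ by Eq.~(\ref{wG}).

For the lower bound take any instanton, and let $(\alpha,\beta)$ be the
largest interval around $\phi_B$ on which $K>T$. If $K\le T$ at $\phi_B$, put
$\alpha=\beta=\phi_B$. We have $s=\bar s$ on this interval. Using
Eq.~(\ref{calib}) inside it and Eq.~(\ref{slow}) outside,
\begin{equation}
J\ge\Sigma(V_A)
+w\Big(u(\alpha),u(\beta),\int_\alpha^\beta\!\sqrt T\,d\phi\Big).
\end{equation}
At $\alpha$ and $\beta$ the value of $u$ is below $V$ by at most $T_m$. In
particular $u(\alpha)\ge V_A-T_m$. Raising the first two arguments of $w$ to
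$V(\alpha)$ and $V(\beta)$ therefore increases it by at most
$2T_m\,\Omega|_{u=V_A-T_m}$. This proves the left half of Eq.~(\ref{main}).

For the upper bound fix $a\le\phi_B\le b$, and let $W$ be the corresponding
value of $\Sigma(V_A)+w$ in Eq.~(\ref{Bstar}). Let $\bar u(\phi)$ be the curve
of constant $\rho$ from $(a,V(a))$ to $(b,V(b))$, so that
\begin{equation}
W=\Sigma(V_A)-\Sigma(V(a))+\int_a^b\bar s .
\end{equation}
Equation (\ref{slow}) also holds for $\bar s$. If $\bar u(\phi_B)\ge V_B$ it
gives $W\ge B_{HM}\ge B$. If not, take the trial curve that equals $\bar u$ on
the largest interval around $\phi_B$ where $\bar u<V$, and equals $V$
elsewhere. On that interval $s\le\bar s$ because $p\le\sqrt T$. The boundary
pieces saturate Eq.~(\ref{slow}), so they cost no more than the parts of $W$
that they replace. Hence $J\le W$, and Eq.~(\ref{min}) completes the proof of
Eq.~(\ref{main}).

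We next show when the Hawking-Moss exponent is exact. For general $T(\phi)$
define
\begin{align}
k&=\max\frac{|V'|+|T'|}{3H_V\sqrt T},\\
\eta&=\max\frac{\sqrt T}{H_V^2}\bigg[-\Big(\frac{V'}{\sqrt T}\Big)'
+\Big|\Big(\frac{T'}{\sqrt T}\Big)'\Big|+\frac{3H_V|T'|}{T}\bigg].\nonumber
\end{align}
We claim that there is no nonconstant instanton if
\begin{equation}
\label{exactT} k<\tfrac12,\qquad\eta<4\sqrt{1-4k^2}.
\end{equation}
For constant $T$ this is Eq.~(\ref{exact}). Under the stretching
(\ref{stretch}) we have $\eta\to0$ and $k^2\to\gamma_m^2-1$. For any warping,
therefore, $B=B_{HM}$ once the barrier is broad enough, provided that
$\gamma_m<\sqrt5/2$.

Suppose that such an instanton exists, and put $q=p/\sqrt T=\sqrt{1-c^2}$.
Away from walls the first of Eqs.~(\ref{eom}) becomes
\begin{equation}
\label{q}
\dot q+3\frac{\dot\rho}{\rho}\,q=h,\qquad h=\frac{V'-(1-c)T'}{\sqrt T},
\end{equation}
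with $|h|\le3kH_V$. Start from either pole. Let $\ell$ be the distance from it
and $\vartheta\le\pi/2$ the angle from it, which is $\theta$ or $\pi-\theta$.
Then
\begin{equation}
\frac{dq}{d\ell}+3Hq\cot\vartheta\le3kH_V,\qquad
\frac{d\vartheta}{d\ell}\ge H\Big(1+\frac{3K}{u}\Big),
\end{equation}
where the second inequality follows from Eq.~(\ref{ode}) and
$p\dot\phi\ge2K$. We compare $q$ with $kg(\vartheta)$, where
\begin{gather}
g=\frac{2-3\cos\vartheta+\cos^3\vartheta}{\sin^3\vartheta},\nonumber\\
\frac{dg}{d\vartheta}=3-3g\cot\vartheta=\frac{3}{(1+\cos\vartheta)^2}
\ge\frac34 .
\end{gather}
Since $H_V\le H(1+K/2u)$,
\begin{equation}
\frac1{\rho^3}\frac{d}{d\ell}\big[\rho^3(q-kg)\big]
\le3k\Big(H_V-H-\frac{HK}{u}\frac{dg}{d\vartheta}\Big)\le0 .
\end{equation}
The quantity in square brackets vanishes at the pole, so
$q\le kg\le kg(\pi/2)=2k<1$. Neither half of the instanton reaches a wall, and
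$c\ge\sqrt{1-4k^2}$ everywhere. Moreover $3Hq\cot\vartheta\le3kH$, so
Eq.~(\ref{q}) gives $|\dot q|\le6kH_V\le3H_V$.

Now let $f=q/\rho$, which is positive between the poles. Differentiating
Eq.~(\ref{q}) gives
\begin{equation}
\frac{d}{d\xi}(\rho^5\dot f)=\rho^4(\dot h-4\ddot\rho f).
\end{equation}
Using $\dot\phi=\sqrt T\,q/c$ and $\dot c=-q\dot q/c$ we find
\begin{equation}
\dot h=\frac qc\Big(\sqrt T\,\partial_\phi h-\frac{T'\dot q}{\sqrt T}\Big)
\ge-\frac qc\,\eta H_V^2 .
\end{equation}
Together with Eqs.~(\ref{concave}) and (\ref{exactT}) this yields
\begin{equation}
\frac{d}{d\xi}(\rho^5\dot f)\ge\rho^4qH_V^2\Big(4-\frac\eta c\Big)>0 .
\end{equation}
But $\rho^5\dot f=\rho^4h-4\rho^3\dot\rho\,q$ vanishes at both poles. This
contradiction proves the claim.

The transition to faster tunneling is easiest to see when $V$ and $T$ are
symmetric about $\phi_B$. Cut a curve of constant $\rho$ at $\phi_B$, complete
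each half by its mirror image, and apply Eq.~(\ref{calib}) to the two
resulting curves. This gives
\begin{equation}
2w(x,y,\sigma_1+\sigma_2)\ge w(x,x,2\sigma_1)+w(y,y,2\sigma_2),
\end{equation}
where $\sigma_1$ and $\sigma_2$ are the tensions of the two halves. The
minimum in Eq.~(\ref{Bstar}) is therefore attained at a symmetric pair $a,b$,
and
\begin{equation}
B_*=\Sigma(V_A)-\max_b\,\Sigma(V(b))
\bigg[1-\sqrt{\frac{\mu}{4V(b)+\mu}}\,\bigg].
\end{equation}
To leading order in $\Delta V/V_A$, where $\Delta V=V_B-V_A$, we may treat $H$
and $\Omega$ as constants. Then
\begin{equation}
\label{sym}
B_*\simeq\Omega\,\min_b\Big[V(b)-V_A
+\frac32H\!\int_{\phi_B}^b\!\sqrt T\,d\phi\Big].
\end{equation}
By Eq.~(\ref{gamma}) this is less than $B_{HM}$ precisely when the average of
$\sqrt{\gamma^2-1}$ between $\phi_B$ and some $b$, with weight
$\sqrt T\,d\phi$, exceeds $1/2$. For any $\gamma_m>\sqrt5/2$ we can meet this
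condition with a barrier on which $\gamma$ is close to $\gamma_m$ except near
the extrema. Stretching the barrier leaves $B_*$ unchanged, so the threshold
$\sqrt5/2$ is optimal.

The enhancement has a simple origin. For a canonical field a steep gradient
costs an action quadratic in the gradient, and this rules out thin walls when
the barrier is broad. For the DBI action the cost is only linear. The field
can climb homogeneously to $a$ and then bypass the rest of the barrier by
nucleating a bubble of $b$, in a two-step process of the kind described in
\cite{BW}.

For example, take constant $T$ and $V=V_A+\Delta V\cos^2(\phi/2\phi_0)$. With
$k=\sqrt{\gamma_m^2-1}$, Eq.~(\ref{sym}) gives
\begin{equation}
\frac{B_*}{B_{HM}}\simeq\min_{0\le z\le\pi}
\Big[\cos^2\frac z2+\frac{z}{4k}\Big].
\end{equation}
This falls below one at $\gamma_m\simeq1.215$ and approaches
$\pi/(4\gamma_m)$ at large $\gamma_m$. The values used in \cite{Wohns} are
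$T=(10^{-5}M_P)^4$, $V_A=(3.00\times10^{-4}M_P)^4$ and
$V_B=(3.01\times10^{-4}M_P)^4$. For these, $B_{HM}\simeq6\times10^{11}$,
$\eta\simeq1.7\times10^{-3}k^2$, and the gap in Eq.~(\ref{main}) is less than
$2\times10^{-4}B_{HM}$. Equation (\ref{exact}) gives $B=B_{HM}$ exactly for
$\gamma_m\le1.11$. We therefore do not recover the reduction by a factor
$3.91$ reported there for Lorentz factors of $1.01$ to $1.02$. On the other
hand $B\simeq0.43B_{HM}$ at $\gamma_m=2$, where $\eta\simeq0.005$, and
$B\simeq0.08B_{HM}$ at $\gamma_m=10$, where $\eta\simeq0.16$. Here
$T/H^4\sim10^6$, so the constant instanton is weakly coupled in the sense of
\cite{TW2}, but another saddle has a smaller action.

These results concern the semiclassical exponent of the DBI field theory. We
have assumed $O(4)$ symmetry, as is usual with gravity, and have not
calculated the prefactor or the effect of higher-derivative terms on the wall.
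An actual D3 brane can also fold over. Wrinkled instantons of the kind found
in \cite{BSSW} must reach $q=1$, so they too are excluded by
Eq.~(\ref{exactT}). A broad barrier in the enhanced regime, however, typically
has $\Delta V\gg T$. A brane theory then also allows the nucleation of
brane-antibrane pairs \cite{BSSW,BrownPairs}. That separate process is not
included in $B$ and may be faster.

Finally we note some related work. The action density of \cite{Espinosa} is
generalized in \cite{EF} and interpreted as a sum over thin walls in
\cite{Thick}. Tunneling with other kinetic terms is studied in \cite{CMST}.
The idea of bracketing an exponent between two thin-wall actions is due to
Brown \cite{BrownLemma}. For a canonical field he proved that $B$ is at most
the thin-wall exponent with tension
$\int_{\phi_A}^{\phi_C}\sqrt{2(V-V_C)}\,d\phi$ when $V_A\le0$, and left the de
Sitter case open. Our proof of the upper bound gives this inequality for
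$V_A>V_C>0$. One takes $a=\phi_A$ and $b=\phi_C$ and replaces $\sqrt T$ by
$\sqrt{2(V-V_C)}$, which bounds $p$ because $\bar u\ge V_C$ on the curve of
constant $\rho$.

\end{document}
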